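\documentclass[10pt, a4paper]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}

\title{Closed formulas for double planes with $p_g=q=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give closed formulas for the branch curves of minimal Du Val double planes of general type with $p_g=q=1$ and $K^2=2,\ldots,8,$ and of a double plane with $p_g=q=1$ and $K^2=8$ whose bicanonical map does not factor through its involution. Rito obtained such curves by computer algebra; here every step is done by hand. We also correct the genus of the Albanese fibre in one of his eleven cases.

\noindent 2020 Mathematics Subject Classification: 14J29, 14E20.
\end{abstract}

\section{Introduction}

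The invariants of a double plane are easily read from the singularities of its branch curve. The hard part is to show that the curve exists, because a count of parameters often predicts that it does not.

The double planes of Du Val (\cite{Du}) are a basic instance. By work of Xiao (\cite{Xi}) and Borrelli (\cite{Bo}), they account for all surfaces of general type without a genus 2 pencil whose bicanonical map factors through a double cover of a ruled surface. For $p_g=q=1$ and $K^2=8,$ Polizzi (\cite{Po1}) constructed them as quotients of products of curves.

Rito (\cite{Ri1}) obtained branch curves for $p_g=q=1$ and all of $K^2=2,\ldots,8.$ He fixes some of the singular points, finds the others by solving polynomial systems with Magma, and then computes the curves and their singularities over the resulting number fields. Zhang's description of the case $K^2=7$ (\cite{Zh}) refers to this computation for existence, and we know of no proof that avoids it.

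In this paper we prove Rito's result without a computer. Let $g$ be the genus of a general Albanese fibre.

\begin{theorem}\label{main}
For each row of Table \ref{table}, one of the formulas (\ref{B1})--(\ref{B6}) defines a reduced plane curve of the listed type. The minimal model of the double plane branched along it is of general type, with $p_g=q=1$ and the listed $(K^2,g).$ The first ten rows give Du Val double planes, with $K^2=2,\ldots,8.$ In the last row the bicanonical map is not composed with the involution of the double plane.
\end{theorem}

The branch types and invariants are those of \cite{Ri1}, with one correction. For $K^2=3$ that paper lists $g=3,$ and we find $g=2.$ In fact $g=3$ is impossible for that type of branch curve (Proposition \ref{correction}).

The main point is to extract a square root of the coordinate on the pencil of lines through the point of highest multiplicity. The Albanese pencil is then spanned by $U\bar U$ and $U^2+\bar U^2,$ where the bar changes the sign of the square root. In the main cases $U=\psi G^2,$ where $G$ is quadratic on each line and $\psi$ is constant on each line. The conditions on curves of degree up to $22$ thus become conditions on the double roots of a quadratic polynomial. One polynomial $G$ gives $K^2=8,6,4,2,$ and another gives $K^2=7,5,3.$

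Several ideas come from earlier work. That an irregular double plane is branched on members of a pencil goes back to de Franchis (\cite{dF}). From \cite{Ri1} we take the shapes of the special members, the use of the same points for several values of $K^2,$ and the infinitely near $(3,3)$-point. The form of our equations was suggested by the dihedral quotients in \cite{Pa} and \cite{Po1}; see also \cite{CP}, and \cite{Ri2} for related bidouble covers. Section \ref{s4} uses Cayley's classical syzygy for binary cubics.

Section \ref{prelim} reduces the theorem to lower bounds on multiplicities and a few simple checks. Section \ref{equations} gives the equations. The Appendix justifies the correction and is not used in the proof of Theorem \ref{main}.

\bigskip
\noindent{\bf Notation and conventions}

The ground field is $\mathbb C,$ and $i=\sqrt{-1}.$ A form and the curve it defines have the same name. We write $A\sim A'$ if $A/A'$ is a square in $\mathbb C(s,t,x).$ The letters $\lambda,\mu$ denote general complex numbers.

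A curve has an {\em $(m_1,m_2,\ldots)$-point} if it has these multiplicities at successive infinitely near points. A singularity of a reduced curve is {\em negligible} if it has multiplicity at most $3$ and is not a $(3,3)$-point. Over such singularities a double cover has rational double points, which do not affect its invariants (\cite[V.22]{BPV}). The {\em odd part} of a divisor is the sum of its components of odd multiplicity. A map is {\em composed with} an involution if it factors through the quotient.

\section{Preliminaries}\label{prelim}

\subsection{Types of curves}

Let $(s:t:x)$ be coordinates on $\mathbb P^2$ and $p_0=(0:0:1).$ Lines through $p_0$ are {\em vertical}, and all other irreducible plane curves are {\em horizontal}. The vertical line through a point $p_j$ is $T_j.$

As in \cite{Ri1}, a curve of {\em type} $d\big(m,(k,k)^n_T,(l,l)^b,h^a\big)$ has degree $d,$ multiplicity $m$ at $p_0,$ a $(k,k)$-point tangent to $T_j$ at $p_j$ for $j=1,\ldots,n,$ then $b$ further $(l,l)$-points and $a$ points of multiplicity $h,$ and otherwise only negligible singularities. The branch curves in the first ten rows of Table \ref{table} are of Du Val's type
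$$[10+2n]\big(2n+2,(5,5)^n_T,(3,3)^b,4^a\big),\qquad\text{with}\quad n+a+b=6,\quad a+2b\le4.$$

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|c|c}
Branch curve & Pencil & $(K^2,g)$ & Formula\\ \hline
$22(14,(5,5)^6_T)$ & $16(8,(4,4)^6_T)$ & $(8,5)$ & (\ref{B1})\\
$20(12,(5,5)^5_T,4)$ & $15(7,(4,4)^5_T,4)$ & $(6,4)$ & (\ref{B1})\\
$18(10,(5,5)^4_T,4^2)$ & $14(6,(4,4)^4_T,4^2)$ & $(4,3)$ & (\ref{B1})\\
$16(8,(5,5)^3_T,4^3)$ & $13(5,(4,4)^3_T,4^3)$ & $(2,2)$ & (\ref{B1})\\ \hline
$20(12,(5,5)^5_T,(3,3))$ & $16(8,(4,4)^5_T,(4,4))$ & $(7,5)$ & (\ref{B2})\\
$18(10,(5,5)^4_T,(3,3),4)$ & $15(7,(4,4)^4_T,(4,4),4)$ & $(5,4)$ & (\ref{B2})\\
$16(8,(5,5)^3_T,(3,3),4^2)$ & $7(3,(2,2)^3_T,(2,2),2^2)$ & $(3,2)$ & (\ref{B2})\\ \hline
$18(10,(5,5)^4_T,(3,3)^2)$ & $8(4,(2,2)^4_T,(2,2)^2)$ & $(6,3)$ & (\ref{B3})\\ \hline
$22(14,(5,5)^6_T)$ & $12(6,(3,3)^6_T)$ & $(8,4)$ & (\ref{B4})\\
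$22(14,(5,5)^6_T)$ & $8(4,(2,2)^6_T)$ & $(8,3)$ & (\ref{B5})\\ \hline
$26(14,(7,7)^5_T)$ & $21(9,(6,6)^5_T)$ & $(8,4)$ & (\ref{B6})
\end{tabular}
\caption{Branch curves, and the pencils inducing the Albanese fibrations.}\label{table}
\end{table}

The points $p_1,p_2,\ldots$ will lie on distinct vertical lines, with the same two exceptions as in \cite{Ri1}. If $b=1,$ the $(3,3)$-point is infinitely near to a $(5,5)$-point; together they form a $(5,5,3,3)$-point along a smooth branch simply tangent to the vertical line. If $b=2,$ the two $(3,3)$-points lie on one vertical line and are not tangent to it.

Let $W\to\mathbb P^2$ be the blow-up of all the assigned points, including the infinitely near ones. Let $E_0$ be the curve over $p_0$ and $|\Phi|$ the ruling by vertical lines. For $j\le n,$ let $E_j$ be the strict transform of the first exceptional curve over $p_j.$ On $W,$ the curves $T_j$ and $E_j$ are disjoint $(-2)$-curves.

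A type also denotes a divisor class on $W.$ A form of the right degree {\em satisfies} the type if its total transform, minus the assigned exceptional divisors, is effective. We use three standard criteria.
\begin{itemize}
\item A form of degree $d$ satisfies the multiplicity $m$ at $p_0$ if its degree in $x$ is at most $d-m.$
\item If $y,z$ are local coordinates at a point, the elements of the ideal $(y,z^k)^m$ satisfy $(m,\ldots,m)$ at the first $k$ points of the branch $y=0.$
\item In particular, let $v=v_p$ be the order at $p\ne p_0$ for which the equation of the vertical line has weight $2$ and a coordinate along it has weight $1.$ A form with $v\ge2m$ satisfies $(m,m)_T$ at $p.$
\end{itemize}
We also apply $v$ to expressions with square roots of forms in $s,t,$ after choosing their branches. The square root of the equation of the vertical line has weight $1.$

\subsection{Pencils}

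Let $F$ be a class in the second column of Table \ref{table}. It has arithmetic genus $g,$ and
$$F^2=0,\qquad F\Phi>0,\qquad FE_0>0.$$
For a component $\Theta$ of a fibre of $|\Phi|$ we have $F\Theta\ge0.$ Equality holds only for $T_j,$ $E_j$ $(j\le n)$ and for some components of the fibre containing the $(3,3)$-points.

\begin{lemma}\label{pencil}
Consider two independent forms which satisfy $F$ and have no common horizontal component.
\begin{itemize}
\item[a)] They span a base point free pencil in $|F|.$ Hence the general member is smooth on $W$ and has exactly the type $F.$
\item[b)] If some member has only one horizontal component and is not a proper power, then the general member is irreducible.
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $M$ be the moving part and $Z$ the fixed part. Then $Z$ is supported on $E_0$ and on fibres of $|\Phi|,$ so $FZ\ge0.$ Since $0=F^2=M^2+MZ+FZ,$ all three terms vanish, and $Z^2=FZ-MZ=0.$ As $FZ=0,$ the divisor $Z$ does not contain $E_0.$ By Zariski's Lemma it is numerically a multiple of $\Phi,$ and $FZ=0$ gives $Z=0.$ There are no base points because $F^2=0.$

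b) Let $d$ be the degree of the finite part of the Stein factorization. Every member is a sum of $d$ connected fibres. Each of these has a horizontal component, and any two are equal or disjoint. So the given member is a $d$-th power, and $d=1.$
\end{proof}

When there are $(3,3)$-points, the branch curve contains a special member. The next lemma controls its singularities.

\begin{lemma}\label{special}
\begin{itemize}
\item[a)] Suppose that a pencil as above has even multiplicities at $p_j,$ where $j\le n,$ and that a product of some members is $\sim A(s,t),$ with $T_j$ a simple factor of $A.$ Then no other member contains $T_j$ or $E_j$ on $W.$
\item[b)] A reduced curve on $W$ with at most two components and $p_a\le4$ has only negligible singularities.
\end{itemize}
\end{lemma}

\begin{proof}
a) Both curves have odd multiplicity in the sum of the given members, and distinct members are disjoint.

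b) The $\delta$-invariants of its singular points add up to at most $p_a+1\le5,$ while a non-negligible singularity has $\delta$-invariant at least $6.$
\end{proof}

\subsection{From the pencil to the double plane}

\begin{proposition}\label{surface}
Fix a row of Table \ref{table} and a base point free pencil in $|F|$ with irreducible general member. Let $B$ be a reduced curve of the listed branch type, at the same points, and suppose that $B\sim$ a product of four distinct members. Then the minimal model $S$ of the double plane $w^2=B$ has the properties stated in Theorem \ref{main}.
\end{proposition}

\begin{proof}
By B\'ezout's theorem $B$ contains $T_1,\ldots,T_n.$ Let $B'\subset W$ be the strict transform of the rest. The odd part of the total transform of $B$ is $B'+N\equiv2L,$ where $N$ consists of the curves $T_j,E_j$ $(j\le n)$ and the first exceptional curve of each $(3,3)$-point. These are disjoint $(-2)$-curves which do not meet $B'.$ Put $\Lambda=2K_W+B'.$ In the Du Val rows and in the last row, respectively,
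\begin{align*}
L&=[n+5]\big(n+1,(2,3)^n_T,(1,2)^b,2^a\big), & L&=13\big(7,(3,4)^5_T\big),\\
\Lambda&=[n+4]\big(n,(2,2)^n_T,(1,1)^b,2^a\big), & \Lambda&=15\big(7,(4,4)^5_T\big).
\end{align*}
In the Du Val rows, $\Lambda$ is the sum of $\frac4{F\Phi}F+(2-b-\frac a2)\Phi$ and an effective exceptional divisor. In the last row $\Lambda=\frac23F+\Phi.$ As $\Lambda$ is non-negative on every exceptional curve, it is nef.

Let $V$ be the minimal resolution of the double cover of $W$ branched along $B'+N.$ Contract the $(-1)$-curves over $N$ to get a surface $S.$ The classes $2K_S$ and $\Lambda$ have the same pullback to $V.$ Hence $K_S$ is nef, and $K_S^2=\Lambda^2/2$ equals $8-2a-b,$ respectively $8.$ So $S$ is minimal of general type. Moreover $\chi(\mathcal O_S)=2+\frac12L(K_W+L)=1.$

Let $E\to\mathbb P^1$ be the double cover branched at the four given members. The pencil lifts to a morphism from $S$ onto the elliptic curve $E,$ with connected fibres of genus $g.$ Since $W$ is rational, every holomorphic $1$-form on $S$ is anti-invariant under the involution. The wedge product of two of them is then invariant, hence zero. So the Albanese map is a fibration onto a curve of genus $q$ (\cite[Chapter V]{Be}). The map $S\to E$ factors through it and has connected fibres, so the two coincide. Thus $p_g=q=1.$

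Finally, the eigenspaces of the involution on $H^0(2K_S)$ are $H^0(2K_W+2L)$ and $H^0(2K_W+L).$ The first contains the square of a canonical section. In the last row, $2K_W+L=7\big(5,(1,2)^5_T\big)$ is satisfied by $T_1+\cdots+T_5$ plus a conic through $p_1,\ldots,p_5.$ Both eigenspaces are then non-zero, so the bicanonical map is not composed with the involution.
\end{proof}

\section{Equations of the branch curves}\label{equations}

We now give, for each row, a pencil and a curve $B$ as in Proposition \ref{surface}. This proves Theorem \ref{main}.

Let $\sigma^2=s$ and $\tau^2=t,$ with $\sigma,\tau$ of degree $\frac12,$ and let a bar denote the substitution $\tau\mapsto-\tau.$ For a homogeneous $U\in\mathbb C[\sigma,\tau,x]$ put
$$P_r=(U-r\bar U)(\bar U-rU)=(1+r^2)\,U\bar U-r\,(U^2+\bar U^2).$$
The $P_r$ are forms in $s,t,x$ of degree $2\deg U.$ They move in a pencil with parameter $r+1/r,$ which we call the {\em pencil of $U$}. Since $U^2-\bar U^2$ is $\sigma\tau$ times a form in $s,t,x,$ we have
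\begin{equation}\label{squares}
P_1P_{-1}\sim st,\qquad\text{and}\qquad P_0=\psi\bar\psi\,(G\bar G)^2\ \text{ if }\ U=\psi(\sigma,\tau)\,G^2.
\end{equation}

Let $U=\psi G^2.$ The following rules give the multiplicities of every $P_r$ at a point $p.$
\begin{itemize}
\item[(i)] If $st=0$ at $p$ and $v(G)\ge2,$ then also $v(\bar G)\ge2,$ so $P_r$ satisfies $(4,4)_T.$
\item[(ii)] If $st\ne0$ and $G=\bar G=0$ at $p,$ then $P_r$ has multiplicity at least $4.$
\item[(iii)] If in (ii) also $\partial G/\partial x=\bar\psi=0$ at $p,$ then $P_r$ satisfies $(4,4)_T.$ Indeed $v(U)\ge2v(G)\ge4$ and $v(\bar U)=v(\bar\psi)+2v(\bar G)\ge4.$
\end{itemize}

\subsection{$K^2=8,6,4,2$ and $g=5,4,3,2$}\label{s1}

Put $\rho=\sigma\tau,$ $\ell=s+t$ and
$$G=(\rho+\ell)x^2+2\rho(\rho+2\ell)x-\rho^2(\rho+4\ell).$$
Writing $G=G_0x^2+2G_1x+G_2,$ we have
\begin{gather*}
G_0\bar G_2+\bar G_0G_2=2\rho^2(\rho^2-4\ell^2)=2G_1\bar G_1,\\
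G_1^2-G_0G_2=\rho^2\Delta,\qquad\text{where}\quad\Delta=2\rho^2+9\rho\ell+8\ell^2.
\end{gather*}
The roots of $\Delta$ are given by $\sigma/\tau+\tau/\sigma=(-9\pm\sqrt{17})/16.$ So there are four simple roots $(1:\tau_j),$ $j=3,\ldots,6,$ the squares $\tau_j^2$ are distinct and non-zero, and $G_0\ne0$ at each root.

At such a root $G=G_0(x-x_j)^2$ for some $x_j,$ and the first identity becomes $G_0\bar G(x_j)=0.$ Hence $G,$ $\partial G/\partial x$ and $\bar G$ all vanish at $p_j=(1:\tau_j^2:x_j).$ At $p_1=(1:0:0)$ and $p_2=(0:1:0)$ we have $v(\rho)=v(x)=1,$ so $v(G)\ge2.$

For $n=6,5,4,3$ take $\psi=\prod_{j=3}^n(\tau+\tau_j\sigma)$ and $U=\psi G^2.$ By (i)--(iii), the pencil of $U$ satisfies $[10+n]\big(n+2,(4,4)^n_T,4^{6-n}\big).$

Set $\sigma=1.$ Neither $\Delta$ nor $\Delta/\bar\Delta$ is a square, so $G$ and $\bar G$ are irreducible and not proportional in $\mathbb C(\tau)[x].$ Thus $P_0$ has a single horizontal component, which does not divide $U^2+\bar U^2.$ By (\ref{squares}), $P_0$ is not a proper power. Both parts of Lemma \ref{pencil} apply, and
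\begin{equation}\label{B1}
B=st\,\psi\bar\psi\,P_\lambda\ \sim\ P_1P_{-1}P_0P_\lambda
\end{equation}
is the required curve.

\subsection{$K^2=7,5,3$ and $g=5,4,2$}\label{s2}

Put $u=t-s$ and
$$C=(t-8s)x^2+su(4x+5t),\qquad D=8ux(x-u),\qquad G=\tau C+\sigma(D-2C).$$
We use the following data:
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
n & \psi & U & r & k\\ \hline
5 & \tau^2+2\sigma\tau+2\sigma^2 & \psi G^2 & 5/9 & 4\\
4 & \tau+(1+i)\sigma & \psi G^2 & (1-2i)/9 & 4\\
3 & & G & 1/3 & 2
\end{array}$$
The branch curves are
\begin{equation}\label{B2}
B=st\,\psi\bar\psi\,P_r\quad(n=5,4),\qquad\quad B=st\,P_rP_\lambda\quad(n=3).
\end{equation}
By (\ref{squares}), each is $\sim$ a product of four distinct members of the pencil of $U.$

\medskip\noindent{\bf The pencil.}
The cubics $C$ and $D$ vanish at
$$p_1=(1:0:0),\quad p_2=(0:1:0),\quad p_3=(1:1:0),\quad p_4,p_5=(1:\pm2i:\pm2i-1).$$
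We have $D-2C=8sx^2$ on $t=0$ and $C=tx^2$ on $s=0,$ so $v(G)\ge2$ at $p_1$ and $p_2.$

From now on $\sigma=1.$ The points $p_4,p_5$ lie on the line $x=u,$ along which
$$C=u(t^2+4),\qquad D=0,\qquad \partial G/\partial x=2u(\tau+4)(\tau^2-2\tau+2).$$
So $G,$ $\bar G$ and $\partial G/\partial x$ vanish at $p_4,p_5,$ for the branches $\tau=1\pm i.$

At $p_3,$ the initial forms of $C$ and $D$ with respect to $v$ are
$$C_0=5u-7x^2\qquad\text{and}\qquad 8ux^2.$$
So $C$ is smooth and simply tangent to $T_3,$ and locally $(C,D)=(C,x^4).$ The members of the pencil lie in $(C,D)^k,$ so they satisfy $(k,k,k,k)$ at the first four points of $C.$ Together with (i)--(iii), this shows that the pencil satisfies the type in Table \ref{table}. For $U=G$ the bounds in (i) and (ii) are halved.

Near $p_3$ choose the branch $\tau=1+u/2+\cdots.$ Then $3G-\bar G=4(\tau-1)C+2D$ vanishes on $T_3$ and has initial form $2u(5u+x^2),$ while $\bar G$ has initial form $-3C_0.$ Hence
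\begin{equation}\label{expansion}
\frac{3G}{\bar G}=1-\frac23\,u\,\frac{5u+x^2}{C_0}+\cdots,
\end{equation}
where the dots have higher weight. In particular $G$ and $\bar G$ are not proportional in $\mathbb C(\tau)[x].$ They are irreducible there, because their roots are $x=\pm\sqrt{5u/7}+\cdots.$ Both parts of Lemma \ref{pencil} apply, using $P_0$ as before.

\medskip\noindent{\bf The special member at $p_3.$}
For $n=5,4$ we have $\psi/\bar\psi=9r(1+cu+\cdots),$ with $c=\frac25$ and $c=\frac{1-3i}5$ respectively. So in all three cases $U/\bar U=r$ on $T_3,$ and $P_r=uP'$ for a form $P'.$ By (\ref{expansion}),
$$\frac U{r\bar U}=1+u\,\frac{C_1}{C_0}+\cdots,\qquad
C_1=\begin{cases}cC_0-\frac43(5u+x^2)&(n=5,4),\\ -\frac23(5u+x^2)&(n=3).\end{cases}$$
Therefore the initial form of $P'$ is a non-zero multiple of $C_0^{k-1}C_1.$

Both coefficients of $C_1$ are non-zero, and $C_1$ is not proportional to $C_0.$ So $P'$ does not contain $T_3,$ and its multiplicities at the first four points of $C$ are $k,k,m,m',$ with $m'\le m\le k-1.$ Those of $T_3$ are $1,1,0,0.$ Since $uP'$ satisfies $(k,k,k,k),$ it vanishes to order at least $4k$ along the fourth exceptional curve; that is, $2+2k+m+m'\ge4k.$ Thus $m=m'=k-1,$ and $B$ has a $(5,5,3,3)$-point at $p_3.$

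\medskip\noindent{\bf The special member elsewhere.}
By (\ref{squares}) and Lemma \ref{special} a), the member $P_r$ on $W$ contains no $T_j$ or $E_j$ with $j\le n,$ $j\ne3.$ Nor does it contain a curve $\Theta$ with $F\Theta>0.$ So $P'$ has no vertical component, and has exactly the assigned multiplicities at the remaining points. The genus formula gives $p_a=g-1\le4$ for its strict transform.

On a component of $P',$ the ratios of $P_0,$ $P_1$ and $P_{-1}=(U+\bar U)^2$ are non-zero constants. So its function field contains $\sqrt t,$ and also $\sqrt{\psi\bar\psi}$ if $n=5,4.$ Its degree over the $t$-line is therefore a multiple of $k.$ As $P'$ has degree $2k$ in $x,$ it has at most two components, counted with multiplicity. Its initial form at $p_3$ shows that it is not a square, so it is reduced. By Lemma \ref{special} b), its singularities on $W$ are negligible. Hence $B$ has the required type.

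\subsection{$K^2=6$ and $g=3$}\label{s3}

Put
$$A=t^4-s^4,\quad C=x^2+sx-s^2-t^2,\quad Q=x^2-s^2,\quad D=2(t^2-2s^2)C+3s^2Q.$$
The smooth conic $C$ contains the points $(1:\pm1:1)$ and $(1:\pm i:-1),$ which we call $p_1,\ldots,p_4.$ On their vertical lines $D$ restricts to $(x-1)^2$ and $-3(x+1)^2$ respectively. So $D^2$ and $AC^2$ have $v\ge4$ there.

At $p_5,p_6=(0:1:\pm1),$ the functions $C,s$ are local coordinates and both forms lie in $(C,s^2)^2.$ Thus $D^2$ and $AC^2$ satisfy $8\big(4,(2,2)^4_T,(2,2)^2\big).$ Since $C$ does not divide $D,$ both parts of Lemma \ref{pencil} apply, using the member $AC^2.$

We have $D^2-4AC^2=s^2P',$ where
$$P'=4(5s^2-4t^2)C^2+12(t^2-2s^2)CQ+9s^2Q^2.$$
As $Q\ne0$ at $p_5,p_6,$ the sextic $P'$ is smooth and tangent to $C$ at these points. By Lemma \ref{special} a), it has no vertical component and has exactly the assigned multiplicities at the other points. Its class on $W$ is $6\big(2,(2,2)^4_T,(1,1)^2\big),$ so $p_a=1.$

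The function $A/s^4$ is a square on each component of $P',$ and $P'$ has degree $4$ in $x.$ So $P'$ has at most two components, counted with multiplicity. It is not a square, being smooth at $p_5.$ By Lemma \ref{special} b), the curve
\begin{equation}\label{B3}
B=A\,P'\,(D^2-\lambda AC^2)
\end{equation}
has the required type. The four members are $D^2,$ $AC^2,$ $s^2P'$ and $D^2-\lambda AC^2.$

\subsection{$K^2=8$ and $g=4$ or $3$}\label{s4}

Regard the irreducible cubic $Q=x^3+3s^2x+t^3$ as a polynomial in $x.$ Its discriminant, Hessian and cubic covariant are, up to constants,
$$A=t^6+4s^6,\quad H=s^2x^2+t^3x-s^4,\quad J=t^3x^3-6s^4x^2-3s^2t^3x-t^6-2s^6.$$
Cayley's syzygy, which can be checked by expansion, reads $J^2+4H^3=AQ^2.$

On each of the six lines $A=0,$ the polynomial $H$ has a double root $x=-t^3/2s^2,$ which is also a root of $Q.$ This gives points $p_1,\ldots,p_6$ where $H^3$ and $AQ^2$ have $v\ge6.$ So these two forms satisfy $12\big(6,(3,3)^6_T\big),$ and both parts of Lemma \ref{pencil} apply, using $AQ^2.$

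The discriminant of $H$ is the squarefree form $A.$ Hence $H$ is smooth once $p_0$ is blown up, and has type $4\big(2,(1,1)^6_T\big).$ The members $J^2,$ $AQ^2,$ $H^3$ and a general one give the branch curve for $g=4$:
\begin{equation}\label{B4}
B=A\,H\,(AQ^2-\lambda H^3).
\end{equation}

For $g=3,$ take $\psi=\prod_{j=1}^4(\tau-j\sigma)$ and $U=\psi\,(x+\sigma\tau)^2.$ At the six points $(\sigma^2:\tau^2:\sigma\tau)$ with $\sigma\tau\psi=0,$ both $U$ and $\bar U$ have $v\ge2.$ So the pencil of $U$ satisfies $8\big(4,(2,2)^6_T\big).$ Both parts of Lemma \ref{pencil} apply, using $P_0=\psi\bar\psi\,(x^2-st)^2.$ Here $P_1=-(U-\bar U)^2\sim st,$ and the branch curve is
\begin{equation}\label{B5}
B=st\,\psi\bar\psi\,P_\lambda P_\mu\ \sim\ P_1P_0P_\lambda P_\mu.
\end{equation}

\subsection{$K^2=8,$ $g=4,$ bicanonical map not composed with the involution}\label{s5}

Here we use other square roots. Let
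$$\alpha^2=s(s-t),\qquad\beta^2=s^2+st+t^2,\qquad\rho=\alpha\beta,$$
so that $\rho^2=s(s^3-t^3),$ and let the bar denote $\beta\mapsto-\beta.$ Put
$$\ell=\alpha(x+t)+\beta x,\qquad\kappa=2s^3-t^3-2s\rho.$$
Then $\kappa\bar\kappa=t^6$ and $\ell\bar\ell=tQ,$ where $Q=s(s-t)(2x+t)-(2s+t)x^2.$ The pencil is spanned by
$$t^3Q^6\qquad\text{and}\qquad M=\big(\kappa\ell^{12}+\bar\kappa\bar\ell^{12}\big)/t^6.$$

The numerator of $M$ is a form in $s,t,x,$ because $\ell^2\in\mathbb C[s,t,x,\rho].$ Near $t=0,$ set $s=1$ and take the branches with $\alpha=\beta=1$ at $t=0.$ Then $\bar\kappa$ is a unit, $t$ divides $\bar\ell,$ and
$$M=\ell^{12}/\bar\kappa+t^6\,\bar\kappa\,(\bar\ell/t)^{12}.$$
So $M$ is a form of degree $21.$

Both generators have $v\ge12$ at $p_1=(1:0:0),$ where $\ell$ and $Q$ vanish. The same holds at the two points $\alpha^2=x=0$ and the two points $\beta^2=x+t=0,$ where $t\ne0$ and $v(\ell),v(\bar\ell)\ge1.$ Hence they satisfy $21\big(9,(6,6)^5_T\big).$ They have no common horizontal component, since $\ell$ and $\bar\ell$ have different roots in $x.$ So Lemma \ref{pencil} a) applies.

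To see that the general member is irreducible, set $s=1$ and work over the function field of the elliptic curve $\rho^2=1-t^3.$ There $z=\ell/\bar\ell$ can replace the coordinate $x,$ and
$$\frac M{t^3Q^6}=Z+\frac1Z,\qquad\text{where}\quad Z=\frac\kappa{t^3}\,z^6=\frac{1-\rho}{1+\rho}\,z^6.$$
The function $(1-\rho)/(1+\rho)$ has degree $3$ on an elliptic curve, so it is neither a square nor a cube. Hence the equation $Z=c$ is irreducible for every $c\in\mathbb C^*.$ The general member is the image of such a curve, so it is irreducible too.

Finally,
$$(M-2t^3Q^6)(M+2t^3Q^6)=\big(\kappa\ell^{12}-\bar\kappa\bar\ell^{12}\big)^2/t^{12}\ \sim\ s(s^3-t^3).$$
These two members, $t^3Q^6$ and a general one give the curve of type $26\big(14,(7,7)^5_T\big)$:
\begin{equation}\label{B6}
B=st\,(s^3-t^3)\,(M-\lambda t^3Q^6).
\end{equation}
This completes the proof of Theorem \ref{main}.

\appendix
\section{Appendix: the Albanese genus for $K^2=3$}

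For $K^2=3,$ the Albanese pencil is given in \cite{Ri1} the type $14\big(6,(4,4)^3_T,(4,4),4^2\big).$ This class has arithmetic genus $3,$ but it is twice the class of our pencil of genus $2.$ No other choice of branch curve of the same type gives $g=3.$

\begin{proposition}\label{correction}
A minimal double plane $S$ with $p_g=q=1,$ $K^2=3$ and branch curve of type $16\big(8,(5,5)^3_T,(3,3),4^2\big)$ has $g=2.$
\end{proposition}

\begin{proof}
Let $E$ be the Albanese curve. Catanese and Ciliberto (\cite{CC1}, \cite{CC2}; see also \cite{Po2}) proved that $g=2$ or $3.$ They also proved that, if $g=3,$ the canonical model of $S$ is a divisor of class $4\mathcal D-\mathcal F$ in the symmetric product $E^{(3)}=\mathbb P(\mathcal E).$ Here $\mathcal E$ is a stable bundle on $E$ of rank $3$ and degree $1,$ $\mathcal D$ is the tautological class and $\mathcal F$ is a fibre.

Suppose $g=3.$ The nef cone of $\mathbb P(\mathcal E)$ is spanned by $\mathcal F$ and $3\mathcal D-\mathcal F$ (\cite[Theorem 3.1]{Mi}), so $4\mathcal D-\mathcal F$ is ample. By the Lefschetz theorem $\pi_1(S)=\pi_1(E).$ Hence every \'etale double cover of $S$ comes from $E.$

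Blow up $W$ further so that the branch locus is smooth, and let $V\to W$ be the double cover. The Albanese map induces $f:W\to\mathbb P^1,$ and $\mathbb C(V)$ is obtained from $\mathbb C(W)$ by adjoining a square root of some $\prod_{j=1}^4(f-e_j).$ Let $O_j$ be the odd part of the fibre over $e_j.$ The branch locus is the disjoint union of the $O_j.$

Put $N_j=T_j+E_j$ for $j=1,2,3.$ The divisor of the function $T_1/T_2$ has odd part $N_1+N_2,$ a proper part of the branch locus. So its square root defines a connected \'etale double cover of $V.$ This cover comes from $E,$ so it is also given by a square root of some $(f-e_j)/(f-e_k).$ After replacing $\{j,k\}$ by its complement if necessary, we get $N_1+N_2=O_j+O_k.$

In the same way $N_1+N_3$ is the sum of two of the $O_l.$ The two pairs of indices are neither equal nor disjoint, so $N_1=O_l$ for the common index $l.$ Thus some fibre of $f$ has the form $2M+N_1.$ Then $M^2=N_1^2/4=-1$ and $K_WM=g-1.$ Since $M^2+K_WM$ is even, $g$ is even, a contradiction.
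\end{proof}

\end{document}
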